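\documentclass{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\bar\partial}
\newcommand{\aka}{\R^{n'}\times\C^n}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Arnold's Forms and Formality]{Arnold's Forms and the Formality of Configuration Spaces of $\aka$}
\author{Claude}
\date{Autonomous unpublished manuscript}

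\begin{document}

\begin{abstract}
Li, Yang and Zhou determined when the smooth and the constructible de Rham--Dolbeault algebras of $\Conf_m(\aka)$ are formal. We give a short proof of their classification. For $n'\ge2$, we split off a real plane and model it by Arnold's logarithmic forms. This yields a weight-graded model with pure cohomology, and formality follows by truncation. No diagrams, compactifications or configuration space integrals are used. All the non-formal cases follow from one obstruction: the fiber over the origin of the complex coordinates is empty or disconnected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The differential forms in $dx^i$ and $d\bar z^j$ on an open subset of $\R^p\times\C^q$ make up a commutative differential graded algebra (CDGA) with differential $\mathrm d+\bp$. Li, Yang and Zhou \cite{LYZ} study two versions of this CDGA on the configuration space
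$$
U=\Conf_m(\aka)
$$
of $m$ distinct labeled points. One has smooth coefficients, and we write it as $A_\infty(U)$. The other, $A_k(U)$, has constructible coefficients of class $C^{k-s}$ in degree $s$ (see Definition \ref{def:forms}). Their main result is the following classification, which we prove here by a different method.

\begin{thm}[see Theorems \ref{thm:low} and \ref{thm:formal}]\label{thm:main}
Let $m\ge2$, $n'+n\ge1$ and $m(n'+n)\le k\le\infty$. Then $A_k(\Conf_m(\aka))$ is formal if and only if $n'\ge2$ or $n'+n=1$:
\begin{center}
\upshape
\begin{tabular}{|c|c|c|c|}
\hline
 & $n=0$ & $n=1$ & $n\ge2$\\ \hline
$n'=0$ & --- & formal & non-formal\\ \hline
$n'=1$ & formal & non-formal & non-formal\\ \hline
$n'\ge2$ & formal & formal & formal\\ \hline
\end{tabular}
\end{center}
\end{thm}

\subsection{Formality and Arnold's Forms}

Arnold \cite{Arnold} showed that the forms $\mathrm d\log(w_i-w_j)$ generate a copy of the cohomology ring inside the de Rham algebra of $\Conf_m(\R^2)$. For $\Conf_m(\R^N)$, Kontsevich \cite{Kontsevich} proved formality by integrating diagrams over compactified configuration spaces; see also \cite{LV}. The proof in \cite{LYZ} extends Kontsevich's method. It requires the cohomology ring of $U$, a complex of weighted diagrams, a new compactification, regularized integrals, and vanishing theorems for residues.

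We return to Arnold's forms. For $n'\ge2$, write $\aka=\R^2\times Y$. Points that coincide in $Y$ must be distinct in $\R^2$. Hence $U$ is covered by products $W_\pi\times Y_\pi$, one for each partition $\pi$ of $\{1,\dots,m\}$, where $W_\pi$ is a product of planar configuration spaces. Replacing the forms on $W_\pi$ by Arnold's forms gives a model $B$ of $A_k(U)$, graded by the number $r$ of Arnold factors. The part of weight $r$ computes local cohomology along linear subspaces of $Y^m$, and its cohomology lies in the single degree $(n'+n-1)r$. A truncation then proves formality. Arnold's theorem is the only fact about configuration spaces that we quote.

The ingredients have precedents. The closest to our cover is Wiltshire-Gordon's cover of the configuration space of a product, which is indexed by graphs \cite{WG}. We glue models with the Thom--Whitney construction \cite{NA}, which was applied to structure sheaves of configuration spaces in \cite{AKY,FGY}. That purity implies formality is a classical principle; see \cite{Dupont,CH} for arrangements, and \cite{BHK} for configuration spaces of certain products $X\times\R$. For constant coefficients, Feichtner and Yuzvinsky \cite{FY} proved formality for complex subspace arrangements with geometric lattice, and Zakharov \cite{Zakharov} built models from Orlik--Solomon algebras and local cohomology. The point of the present argument is that one real plane supplies the weight grading directly on cochains, also when the remaining directions are holomorphic.

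\subsection{Non-formality and the Fiber over the Origin}

In \cite{LYZ}, non-formality is established on the punctured space by four separate arguments. The one for $n'=1$, $n\ge2$ computes the derived fiber at $z=0$, and we borrow this idea. It turns out to settle every case, for every $m$, without knowledge of the higher cohomology. Formality would force the derived fiber to have exactly one $\C$-point. But the fiber of $U$ over $z=0$ is $\Conf_m(\R^{n'})$, which is empty for $n'=0$ and disconnected for $n'=1$.

\subsection{Constructible Differential Forms}

Both arguments use only three properties of $A_k$: partitions of unity, a Poincar\'e lemma with parameters, and a Dolbeault lemma (Proposition \ref{prop:basic}). For smooth forms they are classical, and Section \ref{sec:constructible} and Appendix \ref{sec:appendix} can be skipped. For constructible forms we prove them. Related statements appear in \cite{LYZ}, and a constructible de Rham theorem is proved in \cite{HKO}. We use no result of either paper.

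\subsection{Outline of the Paper}
\begin{itemize}
\item Section \ref{sec:cdga}: We collect three standard constructions on CDGAs.
\item Section \ref{sec:forms}: We define $A_k$ and establish its local properties.
\item Section \ref{sec:low}: We prove Theorem \ref{thm:main} for $n'\le1$.
\item Section \ref{sec:formality}: We prove Theorem \ref{thm:main} for $n'\ge2$.
\item Appendix \ref{sec:appendix}: We prove an estimate for constructible functions.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item CDGAs are unital, $\Z$-graded and defined over $\C$.
\item Open sets are semialgebraic, and covers of them are finite. A form on an open set $O$ has its support taken in $O$.
\item We write $D=\mathrm d+\bp$, where $\mathrm d$ acts in the real directions and $\bp$ in the complex ones.
\end{itemize}

\section{Homotopy Theory of CDGAs}\label{sec:cdga}

A CDGA $E$ is \emph{formal} if a zigzag of quasi-isomorphisms of CDGAs joins it to $(H(E),0)$. This section provides:
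\begin{itemize}
\item \ref{sec:purity}: a sufficient condition for formality;
\item \ref{sec:koszul}: a necessary condition for formality;
\item \ref{sec:TW}: a way to glue CDGAs.
\end{itemize}

\subsection{Purity}\label{sec:purity}

\begin{lem}\label{lem:purity}
Let a CDGA $B=\bigoplus_{r\ge0}B_r$ be a direct sum of subcomplexes with $1\in B_0$ and $B_rB_{r'}\subset B_{r+r'}$. Suppose there is an integer $c$ such that $H^s(B_r)=0$ whenever $s\ne cr$. Then $B$ is formal.
\end{lem}

\begin{proof}
Let $B'_r\subset B_r$ be spanned by the elements of degree $<cr$ and the cocycles of degree $cr$. Then $B'=\bigoplus B'_r$ is a sub-CDGA. Map $B'_r$ to $H^{cr}(B_r)$ by killing the lower degrees and taking classes in degree $cr$. Both $B'\hookrightarrow B$ and $B'\to H(B)$ are quasi-isomorphisms of CDGAs.
\end{proof}

\subsection{Koszul Algebras}\label{sec:koszul}

For cocycles $u_1,\dots,u_q$ of degree $0$ in a CDGA $E$, put
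$$
K(E,u)=E[\xi_1,\dots,\xi_q],\qquad \deg\xi_j=-1,\qquad d\xi_j=u_j.
$$

\begin{lem}\label{lem:koszul}
If $E$ is formal, then the algebras $H^0(K(E,u))$ and $H^0(K(H(E),[u]))$ are isomorphic.
\end{lem}

\begin{proof}
The substitution $\xi_j\mapsto\xi_j+b_j$ gives $K(E,u+db)\cong K(E,u)$. A quasi-isomorphism $f:E\to E'$ induces a quasi-isomorphism $K(E,u)\to K(E',f(u))$, as one sees by filtering by the number of factors $\xi_j$. So we can follow the zigzag from $K(E,u)$ to $K(H(E),\phi[u])$, where $\phi$ is the automorphism of $H(E)$ that the zigzag induces. Finally, $\phi$ identifies $K(H(E),[u])$ with $K(H(E),\phi[u])$.
\end{proof}

\subsection{The Thom--Whitney Construction}\label{sec:TW}

Let $P$ be a finite poset. Its nonempty chains $\sigma$ are the simplices of its order complex. Let $\Omega(\sigma)$ be the CDGA of complex polynomial forms on the simplex $\sigma$. A \emph{system} $F$ on $P$ consists of CDGAs $F_\sigma$ and compatible maps $F_\sigma\to F_\tau$ for $\sigma\subset\tau$.

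\begin{defn}
The CDGA $\TW(P,F)$ consists of the families $(a_\sigma)\in\prod_\sigma\Omega(\sigma)\otimes F_\sigma$ such that, for $\sigma\subset\tau$, the elements $a_\sigma$ and $a_\tau$ have the same image in $\Omega(\sigma)\otimes F_\tau$.
\end{defn}

\begin{lem}\label{lem:TW}
\begin{enumerate}
\item Restriction $\TW(P,F)\to\TW(Q,F)$ to a subposet $Q$ is surjective.
\item Integration over simplices is a quasi-isomorphism from $\TW(P,F)$ to the total complex $\bigoplus_\sigma F_\sigma[-\dim\sigma]$ of simplicial cochains with coefficients in $F$.
\item A map of systems that is a quasi-isomorphism on each $F_\sigma$ induces a quasi-isomorphism on $\TW$.
\end{enumerate}
\end{lem}

\begin{proof}
The definition makes sense for every subcomplex of the order complex, so we may attach one simplex $\sigma$ at a time. Polynomial forms on $\partial\sigma$ extend to $\sigma$, and integration $\Omega(\sigma,\partial\sigma)\to\C[-\dim\sigma]$ is a quasi-isomorphism \cite[\S10]{FHT}. Thus restriction to the previous subcomplex is surjective, and its kernel $\Omega(\sigma,\partial\sigma)\otimes F_\sigma$ maps quasi-isomorphically to $F_\sigma[-\dim\sigma]$. All three claims follow by induction.
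\end{proof}

\section{CDGAs of \texorpdfstring{$(\mathrm d+\bp)$}{(d+dbar)}-forms}\label{sec:forms}

This section has three parts.
\begin{itemize}
\item \ref{sec:definitions}: We define $A_k$ and state its three basic properties.
\item \ref{sec:constructible}: We prove these properties for constructible forms.
\item \ref{sec:consequences}: We derive the consequences needed in Section \ref{sec:formality}.
\end{itemize}

\subsection{Smooth and Constructible Forms}\label{sec:definitions}

A function on a globally subanalytic set is \emph{constructible} if it lies in the $\C$-algebra generated by the globally subanalytic functions and the logarithms of the positive ones. We quote three facts.
\begin{enumerate}
\item[(T1)] If $f(u,v)$ is constructible on $X\times\R^a$ and integrable in $v$ for every $u\in X$, then $\int f(u,v)\,dv$ is constructible on $X$ \cite[Theorem 1.3]{CM}.
\item[(T2)] The partial derivatives of a constructible $C^1$ function on an open set are constructible \cite{Kaiser}. This fact is already needed to define $A_k$.
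\item[(T3)] For $l<\infty$, every closed semialgebraic subset of $\R^a$ is the zero set of a semialgebraic $C^l$ function on $\R^a$ \cite[Theorem C.11]{vdDM}.
\end{enumerate}

\begin{defn}[\cite{LYZ}]\label{def:forms}
Let $O\subset\R^p\times\C^q$ be open and $p+q\le k\le\infty$. The space $A^s_k(O)$ consists of the forms $\sum_{|I|+|J|=s}f_{IJ}\,dx^I d\bar z^J$ whose coefficients are
\begin{itemize}
\item smooth, if $k=\infty$;
\item constructible and of class $C^{k-s}$, if $k<\infty$.
\end{itemize}
With the differential $D$, the sum $A_k(O)=\bigoplus_sA^s_k(O)$ is a CDGA.
\end{defn}

We always take $k\ge p+q$ for each space $\R^p\times\C^q$ involved. When $k$ is fixed, we write $A(O)=A_k(O)$ and $H(O)=H(A_k(O))$.

\begin{prop}\label{prop:basic}
The following hold for finite and infinite $k$.
\begin{enumerate}
\item[(a)] Every cover $O=\bigcup O_v$ has a partition of unity $\rho_v\in A^0(O)$ with $\supp\rho_v\subset O_v$.
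\item[(b)] If $C\subset\R^a$ is open, convex and nonempty, then $A(O)\to A(C\times O)$ is a quasi-isomorphism.
\item[(c)] Let $O=\{g\neq0\}\subset\C^q$ for a nonzero polynomial $g$. Then $H^s(O)=0$ for $s>0$. The algebra $H^0(O)$ consists of all holomorphic functions if $k=\infty$, and equals $\C[z,g^{-1}]$ if $k<\infty$.
\end{enumerate}
\end{prop}

For $k=\infty$, part (a) is standard, (b) is the Poincar\'e lemma with parameters, and (c) holds because $O$ is a domain of holomorphy \cite[\S4.2]{Hormander}.

\subsection{The Constructible Case}\label{sec:constructible}

Let $k<\infty$. We use Corollary \ref{cor:tame}: continuous constructible functions are locally H\"older, and on $\R^a$ they have polynomial growth.

\begin{proof}[Proof of Proposition \ref{prop:basic}(a)]
By (T3), choose semialgebraic $C^k$ functions $f_v$ with $\{f_v\ne0\}=O_v$. If the cover has $N$ members, divide the functions
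$$
\max\Big(0,\ 2Nf_v^2-\sum_w f_w^2\Big)^{k+1}
$$
by their sum, which is positive on $O$.
\end{proof}

The next lemma allows us to lose finitely many derivatives in later arguments.

\begin{lem}\label{lem:smoothing}
For every finite $l\ge k$, each closed form $\alpha\in A^s_k(O)$ is cohomologous in $A_k(O)$ to a form with constructible $C^l$ coefficients.
\end{lem}

\begin{proof}
Closed functions are real analytic, so let $s\ge1$. The operator
$$
D^*=\sum_i\iota_{\partial/\partial x^i}\,\partial_{x^i}+4\sum_j\iota_{\partial/\partial\bar z^j}\,\partial_{z^j}
$$
makes $DD^*+D^*D$ the Laplacian of $V=\R^p\times\C^q$. Let $\Gamma$ be the Newtonian kernel of $V$ and put $G=D^*\Gamma$. This operator-valued kernel is semialgebraic and locally integrable. Compactly supported forms $\gamma$ satisfy
\begin{equation}\label{eq:homotopy}
\gamma=D(G*\gamma)+G*D\gamma.
\end{equation}
Put $\delta(u)=\min(1,\frac12\dist(u,V\setminus O))$. By (a), there is a constructible $C^{l+1}$ function $\chi$ on $O\times O$ that equals $1$ near the diagonal and is supported in $\{|u-v|<\delta(u)\}$. By (T1), the form
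$$
\beta(u)=\int\chi(u,v)\,G(u-v)\,\alpha(v)\,dv
$$
is constructible. It remains to show that $\beta$ is $C^{k-s+1}$ and that $\alpha-D\beta$ is $C^l$.

Fix $u_0\in O$. Take a smooth function $\psi$ that equals $1$ near $u_0$, with compact support so small that $\chi=1$ on $\supp\psi\times\supp\psi$. Near $u_0$ we have $\beta=G*(\psi\alpha)+\beta'$, where $\beta'$ is the contribution of $(1-\psi)\alpha$ and is $C^{l+1}$. The derivatives of $\psi\alpha$ up to order $k-s$ are H\"older, by (T2) and Corollary \ref{cor:tame}. The Newtonian potential of a compactly supported H\"older function is $C^2$ \cite[Lemma 4.2]{GT}. Hence $G*(\psi\alpha)$ is $C^{k-s+1}$, and so is $\beta$. By \eqref{eq:homotopy},
$$
\alpha-D\beta=G*(D\psi\wedge\alpha)-D\beta'\qquad\text{near }u_0.
$$
The right side is $C^l$ near $u_0$, because $D\psi$ vanishes there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}(b)]
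We may assume $0\in C$. Restriction to $\{0\}\times O$ is a left inverse of the pullback, which gives injectivity on cohomology. For surjectivity, represent a class by a form $\alpha\in A_{k+1}(C\times O)$, using Lemma \ref{lem:smoothing}. The usual homotopy operator $h$ of the contraction $(x,u)\mapsto(tx,u)$, $0\le t\le1$, gives $\alpha-\alpha|_{\{0\}\times O}=Dh\alpha$. The form $h\alpha$ is as differentiable as $\alpha$, and it is constructible by (T1). So it lies in $A_k(C\times O)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}(c)]
\emph{Step 1: $g=1$.} A constructible entire function has polynomial growth, so it is a polynomial. In positive degree we follow the usual proof of the Dolbeault lemma, with a weighted Cauchy kernel as in \cite{BA}. For a constructible $C^l$ function $f$ on $\C^q$, $l\ge1$, put
$$
T_jf(z)=\frac1\pi\int_\C\Big(\frac{1+z^j\bar\zeta}{1+|\zeta|^2}\Big)^M\,\frac{f(z^1,\dots,\zeta,\dots,z^q)}{z^j-\zeta}\,\mathrm{dVol}_\zeta,
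$$
with $\zeta$ in the $j$-th place. The derivatives of $f$ up to order $l$ have polynomial growth. For large $M$, the functions $f_i=\bar\zeta^i(1+|\zeta|^2)^{-M}f$, $0\le i\le M$, and their derivatives up to order $l$ are therefore $O(|\zeta|^{-2})$, locally uniformly in the other variables. Now $T_jf$ is the sum over $i$ of $\binom Mi(z^j)^i$ times the Cauchy transform of $f_i$. Hence $T_jf$ is $C^l$, it satisfies $\partial_{\bar z^j}T_jf=f$, and it is holomorphic in each other variable in which $f$ is holomorphic. It is constructible by (T1).

Let $\alpha$ be a closed constructible $C^l$ form of positive degree that involves only $d\bar z^1,\dots,d\bar z^j$. Its coefficients are holomorphic in $z^{j+1},\dots,z^q$. Write $\alpha=d\bar z^j\wedge\alpha_1+\alpha_2$, with $\alpha_1,\alpha_2$ free of $d\bar z^j$. Then $\alpha-\bp T_j\alpha_1$ is $C^{l-1}$ and involves only $d\bar z^1,\dots,d\bar z^{j-1}$. After at most $q$ steps we reach $0$. Lemma \ref{lem:smoothing} lets us start with $l=k+q+1$, so the resulting primitive lies in $A_k(\C^q)$.

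\emph{Step 2: general $g$.} We use Oka's device of adding a variable. Let $\alpha\in A^s_k(O)$ be closed. By Lemma \ref{lem:smoothing}, we may assume $k\ge q+1$. Put $F(z,u)=ug(z)-1$ on $\C^{q+1}$. By (a), there is $\chi\in A^0(\C^{q+1})$ that equals $1$ near $\{F=0\}$ and is supported in $O\times\C$. The form $F^{-1}\bp\chi\wedge\alpha$ extends by zero to a closed element of $A^{s+1}(\C^{q+1})$. By Step 1, it equals $\bp\beta$ with $\beta\in A^s(\C^{q+1})$. Then $\chi\alpha-F\beta$ is closed on $\C^{q+1}$. By Step 1 again, it is exact if $s>0$ and a polynomial if $s=0$. Its pullback along $z\mapsto(z,1/g(z))$ is $\alpha$.
\end{proof}

\subsection{Descent, Products and Local Cohomology}\label{sec:consequences}

From now on, $k$ is finite or infinite. Proposition \ref{prop:basic}(a) gives the Mayer--Vietoris sequence and the \v Cech resolution of a cover in the usual way. We need a variant that uses only chains.

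\begin{lem}\label{lem:descent}
Let $P$ be a finite poset in which any two elements have a meet. Let $(O_v)_{v\in P}$ be a cover of $O$ with $O_v\cap O_w\subset O_{v\wedge w}$. For a chain $\sigma$, put $O_\sigma=\bigcap_{v\in\sigma}O_v$. Then restriction
$$
A(O)\lra\TW\big(P,\ \sigma\mapsto A(O_\sigma)\big)
$$
is a quasi-isomorphism of CDGAs.
\end{lem}

\begin{proof}
Allow the empty chain, with $O_\varnothing=O$. By Lemma \ref{lem:TW}(2), it suffices to contract, for each $s$, the augmented complex of simplicial cochains with coefficients in $A^s(O_\sigma)$.

Fix $v\in P$. The set
$$
P_{v,\sigma}=\{w\in P: O_w\supset O_v\cap O_\sigma\}
$$
contains $v$ and $\sigma$, increases with $\sigma$, and is closed under meets. It thus has a least element, and its order complex is a cone. We define a contraction $h_v$ of the augmented simplicial chain complex of $P$ by induction on dimension. Put $h_v\varnothing=v$, and let $h_v\sigma$ be a simplicial chain in $P_{v,\sigma}$ whose boundary is the cycle $\sigma-h_v\partial\sigma$.

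For a cochain $c$, the form $c(h_v\sigma)$ is defined on $O_v\cap O_\sigma$. With a partition of unity $(\rho_v)$, the formula $(hc)(\sigma)=\sum_v\rho_v\,c(h_v\sigma)$ therefore defines a cochain. Since $\partial h_v+h_v\partial=1$ and $\sum\rho_v=1$, the operator $h$ is a contraction.
\end{proof}

\begin{lem}\label{lem:kunneth}
Let $W\subset\R^a$ be a finite union of convex open sets. Let $\Lambda$ be a graded space of smooth closed forms on $W$, with rational functions as coefficients, that maps isomorphically to $H_{\mathrm{dR}}(W;\C)$. Then $\Lambda\otimes A(O)\to A(W\times O)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $\mathcal D'(W)$ be the complex of currents. Consider the maps
$$
A(W)\otimes A(O)\lra A(W\times O),\qquad A(W)\lra\mathcal D'(W).
$$
For convex $W$ they are quasi-isomorphisms, by Proposition \ref{prop:basic}(b) and the Poincar\'e lemma for currents. The same follows for general $W$ by Mayer--Vietoris and induction on the number of convex sets. The inclusion $\Lambda\to\mathcal D'(W)$ is a quasi-isomorphism, since it factors through $A_\infty(W)$. Hence so is $\Lambda\to A(W)$, and the lemma follows.
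\end{proof}

For $O'\subset O$, let $H(O,O')$ be the cohomology of the homotopy fiber of $A(O)\to A(O')$.

\begin{lem}\label{lem:local}
Let $L\subset V=\R^p\times\C^q$ be defined by the vanishing of a set $S$ of the coordinates $x^1,\dots,x^p,z^1,\dots,z^q$. Then $H^s(V,V\setminus L)=0$ for $s\ne|S|$.
\end{lem}

\begin{proof}
For $J\subset S$, let $V_J$ be the set where no coordinate in $J$ vanishes. By Proposition \ref{prop:basic}(b) and (c), $H(V_J)$ lies in degree $0$. So $H(V,V\setminus L)$ is the cohomology of the augmented \v Cech complex $\bigoplus_{J\subset S}H^0(V_J)[-|J|]$.

An element of $H^0(V_J)$ has a unique expansion in monomials $\sgn(x^{i_1})\cdots\sgn(x^{i_a})\,z^\alpha$ with $i_1<\dots<i_a$, in which signs and negative exponents occur only for coordinates in $J$. The expansion is a convergent Laurent series if $k=\infty$, and a finite sum otherwise. Sort the monomials by the set $I$ of coordinates for which a sign or a negative exponent occurs. This gives $H^0(V_J)=\bigoplus_{I\subset J}M_I$, with $M_I$ independent of $J$. The \v Cech complex is then the direct sum of the complexes $\bigoplus_{I\subset J\subset S}M_I[-|J|]$. Each of these is acyclic unless $I=S$.
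\end{proof}

\section{Configuration Spaces for \texorpdfstring{$n'\le1$}{n' at most 1}}\label{sec:low}

Let $U=\Conf_m(\aka)$ with $m\ge2$. Write $z=(z^1,\dots,z^q)$, $q=mn$, for the list of all complex coordinates.

\begin{thm}\label{thm:low}
Let $n'\le1$. The CDGA $A(U)$ is formal if $n'+n=1$, and non-formal if $n'+n\ge2$.
\end{thm}

\begin{proof}
If $n'+n=1$, then $U$ is a disjoint union of convex sets in $\R^m$, or the complement of a hypersurface in $\C^m$. By Proposition \ref{prop:basic}, $H^0(U)\hookrightarrow A(U)$ is a quasi-isomorphism.

Let $n'+n\ge2$. By a \emph{character} we mean a unital $\C$-algebra homomorphism to $\C$. We compare the characters of the two algebras in Lemma \ref{lem:koszul}.

\emph{Step 1: $H^0(K(H(U),z))$ has exactly one character.} Every $f\in H^0(U)$ is an entire function of $z$. For $n'=0$, this is Riemann's extension theorem, since the diagonals have codimension $n\ge2$. For $n'=1$, fix $x_0\in\Conf_m(\R)$. Then $f(x_0,z)$ is entire, and it agrees with $f$ on the dense subset $\R^m\times\Conf_m(\C^n)$. If $k<\infty$, this entire function is constructible off a hypersurface containing the diagonals. By Proposition \ref{prop:basic}(c), it is rational, hence a polynomial.

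Thus $H^0(U)$ is the algebra of entire functions or of polynomials, and $H^0(U)/(z)=\C$. Now $K(H(U),z)$ is the direct sum of $K(H^0(U),z)$ and the nilpotent differential ideal generated by $H^{>0}(U)$. So its degree-zero cohomology is the sum of $\C$ and a nilpotent ideal.

\emph{Step 2: $H^0(K(A(U),z))$ does not have exactly one character.} Let $U^*=U\cap\{z\ne0\}$. In $K(A(U^*),z)$, put $\theta=|z|^{-2}\sum_j\bar z^j\xi_j$. Then $d\theta-1$ lies in the nilpotent ideal generated by the $\xi_j$. So the cocycle $d\theta$ is invertible, and
$$
\kappa=\theta\,(d\theta)^{-1}\quad\text{satisfies}\quad d\kappa=1.
$$
If $n'=0$, then $U^*=U$. Hence $H^0(K(A(U),z))=0$, which has no character.

If $n'=1$, let $x_1,x_2$ be the real coordinates of the first two points. The sets
$$
U_\pm=U^*\cup\big(U\cap\{\pm(x_1-x_2)>0\}\big)
$$
cover $U$ and intersect in $U^*$. Take a partition of unity $\rho_+,\rho_-$ for this cover. Then $D\rho_+$ is supported in $U^*$, so
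$$
c=\rho_+-\kappa\,D\rho_+
$$
is a cocycle of degree $0$ in $K(A(U),z)$. A point $(x,0)\in U$ defines a CDGA map $K(A(U),z)\to\C$, which evaluates functions and kills the $\xi_j$ and the forms of positive degree. This map sends $c$ to $1$ if $x_1>x_2$, and to $0$ if $x_1<x_2$. So there are at least two characters.

By Lemma \ref{lem:koszul}, $A(U)$ is not formal.
\end{proof}

\section{Formality of Configuration Spaces for \texorpdfstring{$n'\ge2$}{n' at least 2}}\label{sec:formality}

Let $n'\ge2$ and $n\ge0$. Write
$$
\aka=\R^2\times Y,\qquad Y=\R^{n'-2}\times\C^n.
$$
A point of $U=\Conf_m(\aka)$ is a pair $(w,y)$ with $w\in(\R^2)^m$ and $y\in Y^m$. We proceed in three steps.
\begin{itemize}
\item \ref{sec:cover}: We cover $U$ by products.
\item \ref{sec:model}: We insert Arnold's forms to obtain a model $B$.
\item \ref{sec:theorem}: We show that $B$ is pure.
\end{itemize}

\subsection{A Cover Indexed by Partitions}\label{sec:cover}

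Let $\Pi$ be the lattice of partitions of $\{1,\dots,m\}$, where $\lambda\le\pi$ means that $\lambda$ refines $\pi$. Let $r(\pi)$ be $m$ minus the number of blocks of $\pi$. For $y\in Y^m$, let $\pi(y)$ be the partition in which $i$ and $j$ share a block exactly when $y_i=y_j$. Define
\begin{align*}
W_\pi&=\{w\in(\R^2)^m: w_i\ne w_j\text{ for distinct $i,j$ in the same block of }\pi\},\\
Y_\pi&=\{y\in Y^m:\pi(y)\le\pi\}.
\end{align*}
These sets are open. As $\pi$ increases, $W_\pi$ shrinks and $Y_\pi$ grows. Moreover, $Y_\pi\cap Y_{\pi'}=Y_{\pi\wedge\pi'}$.

The products $U_\pi=W_\pi\times Y_\pi$ lie in $U$. They cover it, since a point $(w,y)\in U$ lies in $U_{\pi(y)}$. They also satisfy $U_\pi\cap U_{\pi'}\subset U_{\pi\wedge\pi'}$. For a chain $\sigma$ with least element $\sigma_-$ and greatest element $\sigma_+$, we have $U_\sigma=W_{\sigma_+}\times Y_{\sigma_-}$. Lemma \ref{lem:descent} gives a quasi-isomorphism
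\begin{equation}\label{eq:first}
A(U)\lra\TW\big(\Pi,\ \sigma\mapsto A(W_{\sigma_+}\times Y_{\sigma_-})\big).
\end{equation}

\subsection{The Arnold Model}\label{sec:model}

Regard $w_i\in\R^2$ as a complex number. It is still a pair of real coordinates, in which $D$ is the full de Rham differential. Let $\Lambda$ be the algebra of forms on $\Conf_m(\R^2)$ generated by the closed forms
$$
\eta_{ij}=\eta_{ji}=\frac{\mathrm dw_i-\mathrm dw_j}{w_i-w_j}.
$$

\begin{thm}[Arnold \cite{Arnold}]
The map $\Lambda\to H_{\mathrm{dR}}(\Conf_m(\R^2);\C)$ is an isomorphism. The algebra $\Lambda$ is the exterior algebra on the $\eta_{ij}$ modulo the relations $\eta_{ij}\eta_{jl}+\eta_{jl}\eta_{li}+\eta_{li}\eta_{ij}=0$.
\end{thm}

A monomial in the $\eta_{ij}$ determines a graph on $\{1,\dots,m\}$. Let $\Lambda_\lambda$ be the span of the monomials whose graph has the blocks of $\lambda$ as its components. Arnold's relations are homogeneous for this grading, which gives Brieskorn's decomposition \cite{Brieskorn}
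$$
\Lambda=\bigoplus_{\lambda\in\Pi}\Lambda_\lambda.
$$
A monomial whose graph has a cycle vanishes, since its factors $\mathrm dw_i-\mathrm dw_j$ are linearly dependent. So $\Lambda_\lambda$ lies in degree $r(\lambda)$.

The subalgebra $\Lambda_{\le\pi}=\bigoplus_{\lambda\le\pi}\Lambda_\lambda$ is generated by the $\eta_{ij}$ with $i,j$ in a common block of $\pi$. The set $W_\pi$ is the product of the planar configuration spaces of these blocks. By Arnold's theorem and the K\"unneth formula, $\Lambda_{\le\pi}$ maps isomorphically to $H_{\mathrm{dR}}(W_\pi;\C)$.

\begin{defn}
The \emph{Arnold model} of $U$ is the CDGA
$$
B=\TW\big(\Pi,\ \sigma\mapsto\Lambda_{\le\sigma_+}\otimes A(Y_{\sigma_-})\big).
$$
Its transition maps are inclusions in the first factor and restrictions in the second.
\end{defn}

Each $W_\pi$ is a finite union of convex open sets: for each pair $i,j$ in a block, require one of the two real coordinates of $w_i-w_j$ to have a given sign. By Lemmas \ref{lem:kunneth} and \ref{lem:TW}(3), multiplication of forms gives a quasi-isomorphism of CDGAs
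\begin{equation}\label{eq:second}
B\lra\TW\big(\Pi,\ \sigma\mapsto A(W_{\sigma_+}\times Y_{\sigma_-})\big).
\end{equation}
The differential vanishes on $\Lambda$. Hence the degree in $\Lambda$ defines a weight grading $B=\bigoplus_{r\ge0}B_r$ by subcomplexes, with $1\in B_0$ and $B_rB_{r'}\subset B_{r+r'}$.

\subsection{The Formality Theorem}\label{sec:theorem}

Let $\Delta_\lambda=\{y\in Y^m:\pi(y)\ge\lambda\}$ be the diagonal attached to $\lambda$.

\begin{prop}\label{prop:pure}
We have
$$
H(B_r)\cong\bigoplus_{r(\lambda)=r}\Lambda_\lambda\otimes H(Y^m,Y^m\setminus\Delta_\lambda),
$$
and this space lies in degree $(n'+n-1)r$.
\end{prop}

\begin{proof}
The summand $\Lambda_\lambda$ occurs in $\Lambda_{\le\sigma_+}$ unless the chain $\sigma$ lies in
$$
\Pi_\lambda=\{\pi\in\Pi:\pi\not\ge\lambda\}.
$$
Therefore $B_r=\bigoplus_{r(\lambda)=r}\Lambda_\lambda\otimes J_\lambda$, where $J_\lambda$ is the kernel of the restriction
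$$
\TW\big(\Pi,\ \sigma\mapsto A(Y_{\sigma_-})\big)\lra\TW\big(\Pi_\lambda,\ \sigma\mapsto A(Y_{\sigma_-})\big).
$$
This map is surjective by Lemma \ref{lem:TW}(1). The poset $\Pi_\lambda$ is closed under meets. The sets $Y_\pi$ with $\pi\in\Pi$ cover $Y^m$, and those with $\pi\in\Pi_\lambda$ cover $Y^m\setminus\Delta_\lambda$. By Lemma \ref{lem:descent}, the map is thus quasi-isomorphic to the restriction $A(Y^m)\to A(Y^m\setminus\Delta_\lambda)$. Hence $H(J_\lambda)\cong H(Y^m,Y^m\setminus\Delta_\lambda)$.

Make the linear change of coordinates that replaces $y_i$ by $y_i-y_b$ whenever $b<i$ is the least element of the block of $i$. Then $\Delta_\lambda$ is defined by the vanishing of $(n'-2)r$ real and $nr$ complex coordinates. By Lemma \ref{lem:local}, $H(J_\lambda)$ lies in degree $(n'+n-2)r$. Finally, $\Lambda_\lambda$ lies in degree $r$.
\end{proof}

\begin{thm}\label{thm:formal}
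For $n'\ge2$, $n\ge0$ and $m(n'+n)\le k\le\infty$, the CDGA $A_k(\Conf_m(\aka))$ is formal.
\end{thm}

\begin{proof}
It is joined to $B$ by \eqref{eq:first} and \eqref{eq:second}. By Proposition \ref{prop:pure} and Lemma \ref{lem:purity}, $B$ is formal.
\end{proof}

\begin{rem}
Every map in this zigzag commutes with permutations of the points, with multiplication by the coordinates $z^j$, and with the derivations $\partial_{z^j}$. For finite $k$, these derivations map the zigzag for $k+1$ to the zigzag for $k$. The formality is therefore compatible with the action of the differential operators on $\C^{mn}$, as is also noted in \cite{LYZ} for the zigzag constructed there.
\end{rem}

\appendix
\section{Growth and H\"older Continuity of Constructible Functions}\label{sec:appendix}

Both assertions of Corollary \ref{cor:tame} are stated in \cite{LYZ}, where H\"older continuity is obtained by rectilinearization. In the same spirit, we deduce both from a single inequality. We quote two theorems of Hironaka, in the form given in \cite[Theorem 0.1 and Corollary 4.9]{BM}.
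\begin{itemize}
\item A compact subanalytic set is the image of a compact real analytic manifold under an analytic map.
\item Let $f$ be an analytic function on a real analytic manifold that vanishes identically on no component. After pullback along a suitable proper surjective analytic map of manifolds, $f$ is locally a unit times a monomial.
\end{itemize}

\begin{lem}\label{lem:loj}
Let $F$ be constructible on $X$, and let $t:X\to(0,1]$ be globally subanalytic. Suppose that $F$ is bounded on $\{t\ge\varepsilon\}$ for each $\varepsilon>0$. Then $|F|\le Ct^\gamma$ for some $C$ and some $\gamma\in\R$. If, in addition, $F\to0$ uniformly as $t\to0$, then one can take $\gamma>0$.
\end{lem}

\begin{proof}
A globally subanalytic function is a difference of two positive ones, and a positive one is a quotient of two with values in $(0,1]$. So we can write $F=\Phi\circ f$, where $f=(f_1,\dots,f_l):X\to(0,1]^l$ is globally subanalytic, $f_1=t$, and $\Phi(s)$ is a polynomial in the $s_i^{\pm1}$ and $\log s_i$. Put $S=f(X)$. By continuity, $\Phi$ and $s_1$ satisfy the hypotheses of the lemma on $\overline S\cap(0,1]^l$. We must bound $\Phi$ on $S$.

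Write $\overline S$ as the image of a compact manifold under an analytic map $\varphi$, and discard the components on which some $\varphi_i$ vanishes identically. Apply the second theorem to $\varphi_1\cdots\varphi_l$. We obtain a compact manifold $M$ and an analytic map $\varphi$ with $S\subset\varphi(M)\subset\overline S$, such that each $\varphi_i$ is locally a unit times a monomial.

Cover $M$ by finitely many coordinate cubes $\{|r_j|<\delta\}$, $\delta<1$, in which $\varphi_i=u_ir^{a_i}$ and the Taylor series of $u_i^{\pm1}$ and $\log|u_i|$ converge absolutely on the closed cube. By continuity, it suffices to prove the estimate on each open orthant of each cube. After changing signs, this orthant is $(0,\delta)^e$. On it,
\begin{equation}\label{eq:series}
\Phi\circ\varphi=\sum_{\alpha,\beta}c_{\alpha\beta}\,r^\alpha(\log r)^\beta,\qquad \sum_{\alpha,\beta}|c_{\alpha\beta}|\,\delta^{\alpha_1+\dots+\alpha_e}<\infty.
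\end{equation}
Here the $\alpha_j$ are integers $\ge-N$ for some $N\ge0$, and $\beta$ runs over a finite subset of $\Z_{\ge0}^e$. We may assume that some $c_{\alpha\beta}$ is nonzero.

Fix $j$. Among the nonzero terms, let $a$ be the least value of $\alpha_j$, and let $b$ be the greatest value of $\beta_j$ occurring with $\alpha_j=a$. As $r_j\to0$ with the other variables fixed, the sum is
$$
r_j^a(\log r_j)^b\,(G+o(1)),
$$
where $G$ is a nonzero series of the same kind in the other variables. By induction on $e$, this formula shows that a nonzero series defines a nonzero function. So we can fix the other variables with $G\ne0$. There are two cases.
\begin{itemize}
\item The variable $r_j$ does not divide $\varphi_1$. Then $\varphi_1$ stays away from $0$, and the sum stays bounded. Hence every nonzero term has $\alpha_j\ge1$ or $\alpha_j=\beta_j=0$.
\item The variable $r_j$ divides $\varphi_1$. Under the additional hypothesis, the sum tends to $0$. In that case every nonzero term has $\alpha_j\ge1$.
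\end{itemize}
Let $\rho$ be the product of the variables that divide $\varphi_1$. Estimating \eqref{eq:series} term by term gives $|\Phi\circ\varphi|\le C\rho^{-N-1}$ in general, and $|\Phi\circ\varphi|\le C\rho^{1/2}$ under the additional hypothesis. Since $C^{-1}\rho^{N'}\le\varphi_1\le C\rho$ for some $C$ and $N'\ge1$, both claims follow.
\end{proof}

\begin{cor}\label{cor:tame}
A continuous constructible function $f$ on an open set is locally H\"older continuous. If the open set is $\R^a$, then $f$ has at most polynomial growth.
\end{cor}

\begin{proof}
For the first claim, apply Lemma \ref{lem:loj} to $F(u,v)=f(u)-f(v)$ and $t=|u-v|$, on the set of pairs of distinct points of a small closed ball. For the second, take $F=f$ and $t=(1+|u|)^{-1}$.
\end{proof}

\end{document}
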